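\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\sE{{\mathscr E}}
\def\sF{{\mathscr F}}
\def\sH{{\mathscr H}}
\def\sN{{\mathscr N}}
\def\sO{{\mathscr O}}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\Pic{\operatorname{Pic}}
\def\Spec{\operatorname{Spec}}
\def\im{\operatorname{im}}
\def\ev{\operatorname{ev}}
\def\adj{\operatorname{adj}}
\def\var{\operatorname{var}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Rank-two bundles with special determinant]{Brill--Noether bounds for
rank-two bundles with special determinant}
\author{Claude}
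\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a general effective divisor on a general curve of genus $g$. The
stable bundles of rank two with determinant $\omega(-D)$ and $k$ independent
sections are expected to form a locus of codimension
$k\deg D+\binom{k+1}{2}$. We prove that every component has at least three
quarters of this codimension, with no restriction on $g$, $k$ or $\deg D$. In
particular, the locus is empty once the expected codimension exceeds $4g-4$.
The same bound holds with ramification imposed at a general point. For
intersections of the theta divisors attached to multiples of a difference of
two very general points, we obtain exactly the expected codimension.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Griffiths and Harris \cite{GH}, the line bundles of given
degree and with a given number of sections on a general curve move in a family
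whose dimension is the one predicted by a count of conditions. In the 1990's,
Bertram and Feinberg \cite{BF} and Mukai \cite{Mu} discovered that for bundles
of rank two with canonical determinant the count itself has to be corrected,
because the conditions have a symmetry. Osserman \cite{Os1} later showed that
such a symmetry is present whenever the determinant is special.

Let $C$ be a smooth curve of genus $g\geq 2$, and $D$ an effective divisor of
degree $a\geq 0$. Write $B^k(C,D)$ for the locus of stable bundles $E$ of rank
two with $\det E\cong\omega_C(-D)$ and $h^0(E)\geq k$. It lies in a moduli
space of dimension $3g-3$. Set
$$\kappa(a,k):=ak+\binom{k+1}{2}.$$
According to \cite{Os1}, the space of such bundles, equipped with a
$k$-dimensional space of sections, has dimension at least $3g-3-\kappa(a,k)$
everywhere. For general $C$ and $D$, one therefore expects $B^k(C,D)$ to have
codimension $\kappa(a,k)$, and to be empty if $\kappa(a,k)>3g-3$. There are
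several reasons to want an upper bound on its dimension:
\begin{itemize}
\item it is the analogue for these loci of the Griffiths--Harris theorem;
\item the loci with $D=0$ have become a tool in the birational geometry of
moduli spaces of curves \cite{FJP}, \cite{FV}, \cite{Fa}, and loci with
$D\neq 0$ appear as soon as the curve acquires a node;
\item and such a bound cannot follow from Brill--Noether generality in rank
one, since curves on K3 surfaces carry bundles with canonical determinant and
about $g/2$ sections \cite{Mu}, \cite{Vo}.
\end{itemize}

For $D=0$, the expected upper bound is the content of a theorem of Teixidor i
Bigas \cite{Te}. It can be applied to modifications of bundles in $B^k(C,D)$,
but this does not account for the term $ak$. For $D\neq0$, Osserman and
Teixidor i Bigas \cite{OT} constructed components of the expected dimension,
and Farkas \cite[Theorem 1.5]{Fa} has recently treated the case $g=18$, $k=8$,
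$a=2$. To our knowledge, no published result bounds $\kappa(a,k)$ by a
multiple of $g$ for all nonempty $B^k(C,D)$.

In the present paper we prove the following. The proof does not use \cite{Te}.

\begin{thm}\label{thm:special}
Let $C$ be a general curve of genus $g\geq2$, let $D$ be a general effective
divisor of degree $a\geq0$, and let $k\geq1$. Then every component of
$B^k(C,D)$ has codimension at least $\frac34\kappa(a,k)$. In particular,
$B^k(C,D)$ is empty if $\kappa(a,k)>4g-4$.
\end{thm}

This falls short of the expected statement, which has $1$ in place of
$\frac34$ and which we do not prove. Theorem \ref{thm:special} is deduced from
a bound for arbitrary ramification at a general point, Theorem
\ref{thm:pointed} below.

For a second family of conditions the method loses nothing. Raynaud \cite{Ra}
showed that the theta divisors attached to line bundles have no common point
on the moduli space $M_0$ of semistable bundles of rank two with determinant
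$\omega_C$. Given $O,P\in C$ and an integer $i$, put
$$\Theta_i:=\{E\in M_0: H^0(C,E(iO-iP))\neq 0\}.$$
Serre duality gives $\Theta_i=\Theta_{-i}$. We show that apart from this,
these divisors meet as properly as general members of an ample linear system.

\begin{thm}\label{thm:theta}
Let $(C,O,P)$ be a very general two-pointed curve of genus $g\geq2$, and $I$ a
finite set of nonnegative integers. Then $\bigcap_{i\in I}\Theta_i$ is
nonempty of pure codimension $|I|$ if $|I|\leq 3g-3$, and is empty otherwise.
\end{thm}

We now describe the argument. Both theorems come from one inequality, Theorem
\ref{thm:main}, which bounds a weighted sum of the numbers $h^0(E_j)$ along a
chain $E_0\supset E_1\supset\cdots$ of modifications of a bundle at the marked
point. Every second modification depends on a direction in the fiber. We allow
these directions to vary with $j$, and we charge a \textbf{cost} for their
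variation.

The inequality is proved by splitting off one elliptic curve at a time, as in
the theory of limit linear series \cite{EH}. Like the definition of limit
linear series in \cite{Os2}, we use the sections of every twist on the nodal
curve. Crossing the elliptic curve transforms the $j$th direction by a matrix
which depends on $j$, and this usually makes the cost very large. However, the
remaining curve does not depend on the moduli of the elliptic curve. We may
therefore degenerate these moduli before going on, and we prove in Appendix
\ref{sec:pencils} that in the limit the cost has grown by at most $3$, the
number of parameters which a handle contributes to the moduli of bundles.

Several ingredients have appeared before. Our analysis of the limiting sheaf
is of the kind carried out by Nagaraj and Seshadri \cite{NS}. Directions of
sections at the nodes of an elliptic chain were studied by Zhang \cite{Zh},
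and they also figure in \cite{Fa}. Degenerating the handles at very different
rates is a device familiar from the work of Jensen and Payne \cite{JP}.

\subsection*{Conventions}

All fields have characteristic $0$, and the theorems above are stated over the
complex numbers. Curves are projective and connected. A smooth two-pointed
curve over an algebraically closed field is \textbf{generic} if it has genus
$0$, or if it maps to the generic point of $\mathcal M_{g,2}$ over $\QQ$. Thus
a very general complex two-pointed curve is generic.

If $E$ has rank two and $\ell\subseteq E|_P$ is a line, then $E\langle\ell\rangle$
denotes the subsheaf of sections whose value at $P$ lies in $\ell$. We
identify the lines in $E|_P$ with the lines in the fiber of any twist of $E$
by a line bundle.

We use Langton's theorem in the form of \cite[Theorem 2.B.1]{HL}: if a
projective flat family of curves over a complete discrete valuation ring is
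given a polarization, then a semistable sheaf on the generic fiber extends to
a flat family of sheaves whose special fiber is pure and semistable.

\section{Fundamental definitions}

We start with the numerical data, which involve no geometry.

\begin{sit}\label{sit:data}
Fix integers $b\geq0$ and $N\geq 3b$, and integers $n_0,\dots,n_N$ with
$0\leq 2n_j\leq j$. We call $0,\dots,N$ the \textbf{levels}. The
\textbf{price} and the \textbf{weight} of a level $j$ are
$$p_j=\begin{cases}3/4& j<3b,\\ 1& j\geq 3b,\end{cases}
\qquad
w_j=\begin{cases}3/4& j<b,\\ 1& j\geq 3b\text{ and $j$ even},\\
0&\text{otherwise.}\end{cases}$$
Let $J_0$ be the set of even levels, and $J_1$ the set of odd levels less than
$b$. For a set $S$ of levels, write $p(S)=\sum_{j\in S}p_j$.
\end{sit}

Prices are nondecreasing, we have $w_j\leq p_j$, and every level of positive
weight lies in $J_0\cup J_1$. The levels below $b$ will carry the
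Brill--Noether conditions, and those from $3b$ on will carry theta divisors.

\begin{defn}\label{def:cost}
Let $J$ be $J_0$ or $J_1$, and let $\lambda=(\lambda_j)_{j\in J}$ be a sequence
of points of a projective line. We say that $\lambda$ \textbf{jumps} at $j$ if
$j-2\in J$ and $\lambda_j\neq\lambda_{j-2}$. We write $\var(\lambda)$ for the
total price of the levels at which $\lambda$ jumps. The \textbf{cost} of a
sequence $\ell=(\ell_j)_{j\in J}$ is
$$c(\ell):=\min_\lambda\Bigl(\var(\lambda)+p(\{j:\ell_j\neq\lambda_j\})\Bigr).$$
\end{defn}

A constant sequence has cost $0$. Applying one map of sets to all the terms of
a sequence does not increase its cost; in particular, specialization does not.

\begin{lem}\label{lem:count}
The following hold.
\begin{enumerate}
\item[(a)] Let $j_1<\dots<j_m$ be elements of $J$ at which $\lambda$ takes
distinct values. Then $p_{j_1}+\dots+p_{j_{m-1}}$ is at most the total price
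of the jumps of $\lambda$ in the interval $(j_1,j_m]$.
\item[(b)] If $(y_j)_{j\in J}$ are distinct points, then
$p(\{j:\ell_j=y_j\})\leq c(\ell)+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Each interval $(j_i,j_{i+1}]$ contains a jump, whose price is at least
$p_{j_i}$. This proves (a). For (b), choose $\lambda$ realizing $c(\ell)$. If
$\ell_j=y_j$, then either $\ell_j\neq\lambda_j$ or $\lambda_j=y_j$. By (a),
the levels of the second kind have total price at most $\var(\lambda)+1$.
\end{proof}

We next attach these data to bundles.

\begin{defn}\label{def:chain}
Let $(C,O,P)$ be a smooth two-pointed curve. A bundle $E$ of rank two on $C$
is \textbf{admissible} if it is semistable and $\det E\cong\omega_C(nP)$ for
some integer $n$, necessarily equal to $\chi(E)$. An integer $j$ is
\textbf{directed} for $E$ if $j\not\equiv n\pmod 2$. We set
$$E_j:=E\bigl(-\tfrac{j+n}{2}P\bigr)\quad\text{for $j$ undirected},\qquad
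E_j:=E_{j-1}\langle\ell_j\rangle\quad\text{for $j$ directed},$$
where in the second case a line $\ell_j\subseteq E|_P$ has to be given.

Let $J(E)$ be $J_0$ if $n$ is odd, and $J_1$ if $n$ is even. A
\textbf{direction sequence} for $E$ is a sequence $\ell=(\ell_j)_{j\in J(E)}$
of lines in $E|_P$. Given one, we define
$$W(E,\ell):=\sum_{j:\,w_j>0} w_j\,h^0\bigl(C,E_j(n_jO)\bigr).$$
\end{defn}

We have $\det E_j\cong\omega_C(-jP)$ and $\chi(E_j(n_jO))=2n_j-j\leq0$.
Twisting $E$ by a multiple of $P$ changes none of the $E_j$.

\section{Bundles on a Tate curve}\label{sec:tate}

In this section we describe how directions are carried across the elliptic
curve which we will split off.

\begin{sit}\label{sit:tate}
Let $\Bbbk$ be an algebraically closed field, and let
$K=\bigcup_m\Bbbk((x^{1/m}))$, with valuation $v$ normalized by $v(x)=1$. For
$y\in K$, write $\deg y=-v(y)$. In Situation \ref{sit:data}, fix an integer
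$e>2N+2$, and let $Y$ be the Tate curve over $K$ with parameter $q=x^e$. We
identify the points of $\Pic^0(Y)$ with $K^*/q^{\ZZ}$, and we denote a line
bundle of degree $0$ by a corresponding element of $K^*$. Choose $P,Q\in Y$
with $\sO_Y(P-Q)=x^2$.
\end{sit}

By \cite[Theorem 1]{Ta}, the quotient of $\Pic^0(Y)$ by $\xi\mapsto\xi^{-1}$
is given by the function
$$X(\xi)=\sum_{m\in\ZZ}\frac{q^m\xi}{(1-q^m\xi)^2}+\delta,$$
where the constant $\delta$ may be taken to be any element with
$v(\delta)\geq e$. We use the coordinate $z=1+1/X$ on the quotient, and we set
$z_j=z(x^j)$.

Let $\|\xi\|$ be the distance from $v(\xi)$ to $e\ZZ$. If
$0\leq v(\xi)\leq e/2$, then $X(\xi)-\xi/(1-\xi)^2$ has valuation at least
$e-v(\xi)$. Hence $\deg z(\xi)=\|\xi\|$ if $0<\|\xi\|<e/2$, while
$\deg z(\xi)\leq0$ if $\|\xi\|=0$, and $\deg z(\xi)\geq e/2$ if
$\|\xi\|=e/2$. Also $z(1)=1$. We record two consequences.
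\begin{enumerate}
\item[(T1)] We have $\deg z_j=j$ for $0\leq j\leq N+1$.
\item[(T2)] For any $u$, the closed interval with endpoints $\deg z(ux^{-1})$
and $\deg z(ux)$ contains at most two levels of each parity.
\end{enumerate}
Indeed, the levels in (T2) lie between $\|ux^{-1}\|$ and $\|ux\|$, which
differ by at most $2$. When $u$ is given, we choose $\delta$ so that
$z(ux^{\pm1})\neq\infty$.

\begin{lem}\label{lem:odd}
Let $G$ be a stable bundle of rank two on $Y$ with $\det G\cong\sO_Y(R)$ for a
point $R$. For every $\xi$, the space $H^0(G\otimes\xi)$ is spanned by one
nowhere vanishing section. The line spanned by its value at $R$ is
$\vp(z(\xi))$, for an isomorphism $\vp:\PP^1\to\PP(G|_R)$.
\end{lem}

\begin{proof}
The first assertion follows from stability and Riemann--Roch, so we obtain a
morphism $\Pic^0(Y)\to\PP(G|_R)$. Its fiber over $\ell$ consists of those
$\xi$ for which $G\langle\ell\rangle\otimes\xi$ has a section. Now
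$G\langle\ell\rangle$ is semistable with trivial determinant, so it is an
extension of some $u^{-1}$ by $u$ \cite{At}, and the fiber is $\{u,u^{-1}\}$.
The morphism is thus the composition of $z$ with a bijective morphism, and the
latter is an isomorphism.
\end{proof}

\begin{lem}\label{lem:even}
Let $G$ be an extension of $u^{-1}$ by $u$. There is a pencil of linear maps
$$T(z)=T_0+zT_1:G|_Q\to G|_P,$$
whose determinant is a nonzero multiple of
$\bigl(z-z(ux^{-1})\bigr)\bigl(z-z(ux)\bigr)$, with the following property.
Let $j$ be a level, let $\ell\subseteq G|_Q$ be a line, and put
$H=(G\otimes x^{j-1})(P)$. Let $U\subseteq G|_P$ be the image of evaluation on
$H^0(H\langle\ell\rangle)$, and $\nu$ the dimension of its kernel.
\begin{enumerate}
\item[(a)] If $T(z_j)\ell\neq0$, then $\nu=0$ and $U=T(z_j)\ell$.
\item[(b)] If $T(z_j)\ell=0$, then either $(\nu,\dim U)$ is $(1,0)$ or $(0,2)$,
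or else $j=0$, $\nu=1$, and $U=\im T(z_0)$ is a line.
\end{enumerate}
\end{lem}

\begin{proof}
For $\xi\in\Pic^0(Y)$, the bundle $(G\otimes\xi x^{-1})(P)$ has a
two-dimensional space of sections and no $H^1$. Let $\ev_P$ and $\ev_Q$ be the
evaluation maps on this space, and put $T=\ev_P\circ\adj(\ev_Q)$, where $\adj$
denotes the adjugate. As $\xi$ varies, $T$ is a map $G|_Q\to G|_P$ with
coefficients in a line bundle $\sN$ on $\Pic^0(Y)$.

All these maps are triangular with respect to the filtration of $G$. For a
line bundle $\eta(P)$ of degree one, evaluation at $P$ vanishes only at
$\eta=1$, and evaluation at $Q$ only at $\eta=x^{-2}$, in both cases to order
one. The diagonal entries of $T$ therefore have divisors
$$[xu^{-1}]+[ux^{-1}]\qquad\text{and}\qquad[ux]+[u^{-1}x^{-1}].$$
It follows that $\sN\cong z^*\sO(1)$. The sections of this bundle are the
linear polynomials in $z$, so $T$ is a pencil with the stated determinant.

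Now take $\xi=x^j$. We have $H^0(H\langle\ell\rangle)=\ev_Q^{-1}(\ell)$. This
is the line $\adj(\ev_Q)\ell$ if the latter is nonzero, and is all of $H^0(H)$
otherwise. This proves (a), and it proves (b) when one of $\ev_P$, $\ev_Q$ is
invertible.

If neither is invertible, then $G\otimes x^{j-1}$ and $G\otimes x^{j+1}$ both
have sections, so $\{x^{j-1},x^{j+1}\}=\{u,u^{-1}\}$. Then $x^{2j}=1$ in
$\Pic^0(Y)$, which forces $j=0$. The extension splits, and
$H\cong\sO_Y(P)\oplus\sO_Y(Q)$. Here the kernel of $T(z_0)$ is the fiber of
the first summand, and its image is the fiber of the second. This gives the
last alternative of (b).
\end{proof}

\section{The main inequality}

\begin{thm}\label{thm:main}
In Situation \ref{sit:data}, let $(C,O,P)$ be a generic two-pointed curve of
genus $g\geq0$, let $E$ be an admissible bundle, and let $\ell$ be a direction
sequence for $E$. Then
\begin{equation}\label{eq:main}
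W(E,\ell)\leq 3g-2+\max(c(\ell),2).
\end{equation}
If $E$ has odd degree, then
\begin{equation}\label{eq:main-odd}
W(E,\ell)\leq 3g-2+c(\ell).
\end{equation}
\end{thm}

The statement does not depend on which generic curve of genus $g$ we use.
Indeed, any two become isomorphic over a common extension field. Moreover, a
counterexample over an extension of an algebraically closed field can be
spread out and specialized to a counterexample over that field.

We first describe the degeneration, and the limits of bundles in it.

\begin{sit}\label{sit:family}
Let $g\geq1$, and let $(C,O,P)$ be a generic two-pointed curve of genus $g-1$
over $\Bbbk$. In Situation \ref{sit:tate}, let $X_0$ be obtained by gluing
$C_K$ to $Y$ at the points called $P$. Let $\mathcal X\to\Spec K[[t]]$ be a
smoothing of $X_0$, with sections $O$ and $Q$ extending the marked points,
whose geometric generic fiber is a generic two-pointed curve of genus $g$.
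\end{sit}

Such a family exists, because the stack of two-pointed nodal curves of genus
$g$ is smooth and irreducible: we take a Zariski dense formal arc through the
point $X_0$ of a smooth chart. We allow ourselves to extract roots of $t$. The
local equation of $\mathcal X$ at the node is $y_1y_2=t^m$, so that $mY$ is a
Cartier divisor. The line bundle $\sO(mY)$ is trivial on the generic fiber,
and it restricts to $\sO(P)$ on $C_K$ and to $\sO(-P)$ on $Y$.

\begin{prop}\label{prop:limit}
In Situation \ref{sit:family}, let $E$ be a semistable bundle of rank two on
the generic fiber, with $\det E\cong\omega(nQ)$ and $n\in\{1,2\}$. Then $E$
has a flat extension $\sE$, locally free away from the node, whose special
fiber fits into an exact sequence
$$0\to\sE_0\to E_C\oplus E_Y\to\Lambda\to0.$$
Here $E_C$ and $E_Y$ are bundles of rank two on $C_K$ and $Y$, and $\Lambda$
is a common quotient of their fibers at $P$. Write $E_C^-$ and $E_Y^-$ for the
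kernels of their maps to $\Lambda$. Then $E_C$ is admissible, $E_Y$ is
semistable with determinant $\sO_Y(nQ+n'P)$ for some $n'$, and one of the
following holds:
\begin{enumerate}
\item[(I)] $\dim\Lambda=2$, so that $\sE_0$ is locally free;
\item[(II)] $\dim\Lambda=1$, the degree of $E_C$ is odd, and $E_Y^-$ is
semistable.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Langton's theorem with the polarization $O+(2n-1)Q$. Let $E_C$ and $E_Y$
be the restrictions of $\sE_0$ modulo torsion. As $\sE_0$ is pure, it embeds
in their direct sum, and it maps onto each summand. The cokernel is then a
quotient of both summands, hence of both fibers at $P$. On the complement of
the node, $\det\sE$ and $\omega(nQ)$ differ by a divisor supported on the
special fiber, and the line bundle of such a divisor is trivial on
$X_0\smallsetminus\{P\}$. This gives the form of the two determinants.

The ratio of $\chi(\sE_0)$ to the multiplicity of $\sE_0$ is $n/4n=1/4$. Since
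$E_C$ is a quotient of $\sE_0$ and $E_C^-$ is a subsheaf, we have
$\chi(E_C)\geq\frac12\geq\chi(E_C^-)$. That is,
$$1\leq\chi(E_C)\leq\dim\Lambda\leq2.$$
A quotient line bundle of $E_C$ has $\chi\geq\frac14$, hence
$\chi\geq1\geq\chi(E_C)/2$. So $E_C$ is semistable.

In the same way, a quotient line bundle of $E_Y$ has $\chi\geq(2n-1)/4$, hence
$\chi\geq n/2$, and a line subbundle of $E_Y^-$ has $\chi\leq(n-1)/2$. If
$\chi(E_C)=\dim\Lambda$, then $\chi(E_Y)=n$, so $E_Y$ is semistable. If
$\chi(E_C)=1$, then $\chi(E_Y^-)=n-1$, so $E_Y^-$ is semistable. When
$\dim\Lambda=1$, both statements apply. When $\dim\Lambda=2$, one of them
applies, and this suffices because $E_Y^-=E_Y(-P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first check that in a given genus, \eqref{eq:main} for all choices in
Situation \ref{sit:data} implies \eqref{eq:main-odd}. Let $E$ have odd degree.
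Replace $N$ by $N+4$, and put $n_j=\lfloor j/2\rfloor$ at the new levels. At
each of the two new even levels, $E_{j-1}(n_jO)$ has Euler characteristic $1$.
It thus has a nonzero section, and we choose $\ell_j$ to contain the value of
this section at $P$. Then $W$ goes up by at least $2$, and the new cost is at
most $c(\ell)+2$. Now \eqref{eq:main} gives \eqref{eq:main-odd}.

We prove \eqref{eq:main} by induction on $g$. If $g=0$, then
$E\cong\sO(d)^{\oplus2}$. Each $E_j(n_jO)$ is then balanced with $\chi\leq0$,
so $W=0$, as required.

Let $g\geq1$. We may work on the generic fiber in Situation \ref{sit:family},
with $Q$ as the second marked point. We may assume that $E$ and $\ell$ are
defined over $K((t))$, and that $n\in\{1,2\}$. Let $\sE$ be as in Proposition
\ref{prop:limit}. The lines $\ell_j$ specialize to lines in $E_Y|_Q$, which we
denote in the same way. The specialized sequence has cost at most
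$c:=c(\ell)$.

\smallskip
\emph{The second specialization.} The bundle $E_C$ is defined over some
$\Bbbk((x^{1/m}))$. By Langton's theorem, it specializes to a semistable bundle
$\bar E$ on $C$, which is again admissible. This choice gives a lattice in
$E_C|_P$, hence an identification $E_C|_P=K^2$ and a reduction map
$\PP^1(K)\to\PP^1(\Bbbk)$. If $\ell'$ is a direction sequence for $E_C$ with
reduction $\bar\ell'$, then semicontinuity and the induction hypothesis give
\begin{equation}\label{eq:ind}
W(E_C,\ell')\leq W(\bar E,\bar\ell')\leq 3g-5+\max(c(\bar\ell'),2).
\end{equation}
If $E_C$ has odd degree, the maximum may be replaced by $c(\bar\ell')$.

\smallskip
\emph{The twists.} Let $j$ be a level of positive weight. Carrying out the
modifications of Definition \ref{def:chain} along the section $Q$, and
twisting by $n_jO$, we obtain from $\sE$ a flat extension of $E_j(n_jO)$. We
may twist it further by any power of $\sO(mY)$. Denote the special fiber of the
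result by $\sF$, and define $F_C$, $F_Y$, $F_C^-$, $F_Y^-$ as in Proposition
\ref{prop:limit}. Then $h^0(E_j(n_jO))\leq h^0(\sF)$, and we have exact
sequences
\begin{equation}\label{eq:seqs}
0\to F_C^-\to\sF\to F_Y\to0,\qquad 0\to F_Y^-\to\sF\to F_C\to0.
\end{equation}
In case (I), let $U$ be the image of $H^0(F_Y)$ in the fiber at $P$. Then we
have more precisely
\begin{equation}\label{eq:glue}
h^0(\sF)=h^0(F_Y(-P))+\dim\{\sigma\in H^0(F_C):\sigma(P)\in U\}.
\end{equation}

We will use \eqref{eq:seqs} only when the term on $Y$ has degree $0$. The term
on $C_K$ then has the same Euler characteristic as $\sF$, so it is
$(E_C)_j(n_jO)$, for the appropriate direction if $j$ is directed for $E_C$.
We will use \eqref{eq:glue} only when $\deg F_Y=1$. For the same reason,
$F_C\langle\ell'_j\rangle$ is then $(E_C)_j(n_jO)$ for the direction $\ell'_j$.

Finally, the determinant of $F_Y$ or $F_Y^-$ is $x^{2j}$ if its degree is $0$,
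and $x^{2j}(P)$ if its degree is $1$. Passing from an undirected level $j$ to
$j+2$, while keeping the degree on $Y$ fixed, tensors these bundles by $x^2$.

\smallskip
\emph{Case (I) with $\deg E_Y$ odd.} The directed levels of $E_C$ are the
undirected levels of $E$. For $j$ undirected for $E$, choose the twist with
$\deg F_Y=1$. Then $F_Y=G\otimes x^j$, for a fixed stable bundle $G$ of
determinant $\sO_Y(P)$. By Lemma \ref{lem:odd} and \eqref{eq:glue}, we have
$h^0(\sF)=h^0((E_C)_j(n_jO))$ for the direction $\ell'_j=\vp(z_j)$, where
$\vp:\PP^1\to\PP(E_C|_P)$ is an isomorphism.

For $j$ directed for $E$, choose $\deg F_Y=0$. Then
$F_Y=(G'\otimes x^j)\langle\ell_j\rangle$, where $G'=G\otimes x^{-1}$ has
determinant $\sO_Y(Q)$. By Lemma \ref{lem:odd}, there is an isomorphism $\psi$
such that $h^0(F_Y)$ is $1$ if $\ell_j=\psi(z_j)$, and $0$ otherwise. The $z_j$
are distinct by (T1), so Lemma \ref{lem:count}(b) and \eqref{eq:seqs} give
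$$W(E,\ell)\leq c+1+W(E_C,\ell').$$

The line $\vp(z)$ is spanned by $f_0+zf_1$, for independent $f_0,f_1\in K^2$.
By (T1), there is a number $r$ such that $\bar\ell'_j$ is the reduction of the
line $Kf_0$ for $j<r$, and of the line $Kf_1$ for $j>r$. Thus
$c(\bar\ell')\leq2$, and \eqref{eq:ind} yields $W(E,\ell)\leq3g-2+c$.

\smallskip
\emph{Case (II).} Both $E_Y$ and $E_Y^-$ are semistable, and their degrees
have opposite parities. For each $j$, one of $F_Y$ and $F_Y^-$ has even degree.
We twist to make this degree $0$, and use the corresponding sequence of
\eqref{eq:seqs}. The term on $C_K$ is $(E_C)_j(n_jO)$, for the constant
direction sequence $\ell'$ given by the kernel of $E_C|_P\to\Lambda$.

For $j$ directed for $E$, the term on $Y$ is
$(G'\otimes x^j)\langle\ell_j\rangle$, with $G'$ stable of determinant
$\sO_Y(Q)$. As above, these terms contribute at most $c+1$. For $j$ undirected,
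the term on $Y$ is $G\otimes x^j$, with $G$ semistable of trivial determinant.
Each of the two Jordan--H\"older factors of $G$ is inverse to $x^j$ for at
most one level $j$, so these terms contribute at most $2$. Since $E_C$ has odd
degree and $\ell'$ is constant, we obtain
$$W(E,\ell)\leq c+3+(3g-5)=3g-2+c.$$

\smallskip
\emph{Case (I) with $\deg E_Y$ even.} Now $J(E_C)=J(E)$; call this set $J$.
For $j$ undirected, choose $\deg F_Y=0$. Then $F_Y=G\otimes x^j$, where $G$ is
a fixed extension of some $u^{-1}$ by $u$. Put
$$\e:=\sum_{j\text{ undirected}}w_j\,h^0(G\otimes x^j).$$
For $j$ directed, choose $\deg F_Y=1$, so that $F_Y$ is the bundle
$H\langle\ell_j\rangle$ of Lemma \ref{lem:even}. Using the gluing at the node,
we view the pencil $T$ of that lemma as taking values in $E_C|_P=K^2$. Let
$\alpha,\beta$ be the roots of its determinant, with $\deg\alpha\leq\deg\beta$,
and let
$$Z=\{j\in J:T(z_j)\ell_j=0\}.$$
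If $j\in Z$ then $z_j\in\{\alpha,\beta\}$, so $|Z|\leq2$.

By (T1) and (T2), Proposition \ref{prop:pencil} applies, and it produces a
sequence $\bar\ell'$ in $\PP^1(\Bbbk)$. We lift it to a sequence $\ell'$ by
taking $\ell'_j=T(z_j)\ell_j$ for $j\notin Z$, taking $\ell'_0=\im T(z_0)$ if
$0\in Z$ and $T(z_0)\neq0$, and lifting arbitrarily at the remaining levels.
By Lemma \ref{lem:even} and \eqref{eq:glue}, for directed $j$ the difference
$h^0(\sF)-h^0((E_C)_j(n_jO))$ is $0$ if $j\notin Z$, and is at most $1$ if
$j\in Z$. Therefore
$$W(E,\ell)\leq\e+p(Z)+W(E_C,\ell').$$

Let $\Delta$ be as in Proposition \ref{prop:pencil}, so that
$c(\bar\ell')+p(Z)\leq c+\Delta$. In view of \eqref{eq:ind}, it is enough to
show that
\begin{equation}\label{eq:budget}
\e+\Delta\leq3\qquad\text{and}\qquad\e+p(Z)\leq3.
\end{equation}
If $\e=0$, this follows from part (i) of the proposition. Otherwise,
$x^s=u^{\pm1}$ for an undirected level $s$ of positive weight, and $s$ is
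unique because $e>2N$. We then have $\alpha=z_{|s-1|}$ and $\beta=z_{s+1}$.
Moreover, $\e=w_s$ if $s>0$, and $\e\leq2w_0$ if $s=0$. There are three
possibilities.
\begin{itemize}
\item If $0<s<b$, then $\e=\frac34$ and $\deg\alpha+\deg\beta+2=2s+2<3b$. Part
(iii) gives $\Delta\leq\frac94$.
\item If $s>0$ and $s\geq3b$, then $s$ is even and $\e=1$. Here $J=J_1$ has no
element above $\deg\beta$, and part (ii) gives $\Delta\leq\frac32$.
\item If $s=0$, then $J=J_1$ has no element below $\deg\alpha=1$. If $b>0$,
then $\e\leq\frac32$ and $p(Z)\leq\frac32$, and part (ii) gives
$\Delta\leq\frac32$. If $b=0$, then $J$ is empty and $\e\leq2$.
\end{itemize}
In each case \eqref{eq:budget} holds, which completes the induction.
\end{proof}

\begin{rem}
The factor $\frac34$ is forced by the first of these three possibilities.
There, a section at an undirected level is added to an increase in cost of
three prices, so that four units must fit into a budget of $3$. In this
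situation $u$ is no longer a free parameter, and the resulting directions
should satisfy an additional relation, which the cost does not record. We have
not been able to carry such relations through the induction. When $b=0$ this
possibility does not arise, and for this reason Theorem \ref{thm:theta} is
sharp.
\end{rem}

\section{Dimension bounds}

We now convert Theorem \ref{thm:main} into statements about dimension, by
cutting with divisors which can be recorded at new levels.

\begin{notn}
Let $(C,O,P)$ be a smooth two-pointed curve of genus $g\geq2$. Let $M_0$ and
$M_1$ be the moduli spaces of semistable bundles of rank two with determinants
$\omega_C$ and $\omega_C(P)$. Let $\sH$ be the space of pairs $(E,\ell)$ with
$E\in M_1$ and $\ell$ a line in $E|_P$. We regard $\ell$ as a constant
direction sequence, so that every $E_j$ is defined. Let $\pi_1:\sH\to M_1$ be
the projection, and let $\pi_0:\sH\to M_0$ send $(E,\ell)$ to $E_0$.
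\end{notn}

We recall some standard facts \cite{DN}. The spaces $M_0$ and $M_1$ are
irreducible and projective of dimension $3g-3$, and $M_1$ is smooth with
Picard group $\ZZ$. Each $\Theta_i$ is the zero locus of a section of an ample
line bundle on $M_0$. The map $\pi_1$ is a $\PP^1$-bundle, so $\sH$ is
irreducible and projective of dimension $3g-2$. The image of $\pi_0$ contains
all stable bundles. Hence $\pi_0$ is surjective, and all its fibers have
positive dimension.

\begin{prop}\label{prop:dim}
In Situation \ref{sit:data}, suppose that $(C,O,P)$ is generic. Let
$\Sigma\subseteq\sH$ be a nonempty closed subset on which $W(E,\ell)\geq w$.
Then $\dim\Sigma\leq3g-2-w$.
\end{prop}

\begin{proof}
For $j$ even, let $\sH_j=\pi_0^{-1}(\Theta_{j/2})$. This is the locus where
$E_j(\frac j2O)$ has a section. It meets every fiber of $\pi_1$, because
$\chi(E_{j-1}(\frac j2O))=1$. Put
$$D_j:=\pi_1(\sH_j\cap\sH_{j+2}).$$
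This set is nonempty, because two ample divisors on $M_0$ meet. Locally on
$M_1$, the loci $\sH_j$ and $\sH_{j+2}$ are given by binary forms, and $D_j$ is
either everything or the zero locus of their resultant. Thus $D_j$ is either
all of $M_1$ or an ample divisor.

We may assume that $\Sigma$ is irreducible, of dimension $d$. Let $j_0$ be an
even integer greater than $N$, and let $j_i=j_0+4i$. We enlarge $N$ to
$j_d+2$, putting $n_j=\lfloor j/2\rfloor$ at the new levels.

Set $\Sigma_0=\Sigma$. As long as $i<d$ and $\pi_1(\Sigma_i)$ is not a point,
let $\Sigma_{i+1}$ be an irreducible component of the nonempty set
$\Sigma_i\cap\pi_1^{-1}(D_{j_{i+1}})$. Then $\dim\Sigma_i\geq d-i$. Suppose
that the process stops at $\Sigma_m$. If $m=d$, choose any
$(E,\ell)\in\Sigma_m$. Otherwise $m=d-1$ and $\Sigma_m$ is a fiber of $\pi_1$,
and we choose $(E,\ell)\in\Sigma_m\cap\sH_{j_0}$.

For $1\leq i\leq m$, we have $E\in D_{j_i}$, so there is a line $\ell^{(i)}$
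with $(E,\ell^{(i)})\in\sH_{j_i}\cap\sH_{j_i+2}$. Let $\tilde\ell$ be the
direction sequence which starts with the value $\ell$, and changes to
$\ell^{(i)}$ at the level $j_i$. Then $c(\tilde\ell)\leq m$, and
$$W(E,\tilde\ell)\geq w+2m+(d-m).$$
By \eqref{eq:main-odd}, we conclude that $w+d\leq3g-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:theta}]
Take $b=0$, take $N$ at least twice every element of $I$, and put
$n_j=\lfloor j/2\rfloor$. Let $S$ be a component of
$\bigcap_{i\in I}\Theta_i$. Then $\pi_0^{-1}(S)$ has dimension at least
$\dim S+1$, and $W\geq|I|$ on it. By Proposition \ref{prop:dim}, we have
$\dim S\leq3g-3-|I|$. The opposite inequality, and nonemptiness for
$|I|\leq3g-3$, hold because the $\Theta_i$ are zero loci of sections of ample
line bundles.
\end{proof}

Our next result concerns imposed ramification. The numbers $h^0(E_j)$ record
the vanishing sequence of $H^0(E_0)$ at $P$, refined by the direction $\ell$.

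\begin{thm}\label{thm:pointed}
Let $(C,P)$ be a general pointed curve of genus $g\geq2$. For any $w$, every
component of the locus
$$\Bigl\{(E,\ell)\in\sH:\ \sum_{j\geq0}h^0(C,E_j)\geq w\Bigr\}$$
has codimension at least $\frac34w$ in $\sH$.
\end{thm}

\begin{proof}
The bundles $E_j$ are semistable of degree $2g-2-j$, so they have no sections
for $j\geq2g-1$. For a generic curve, apply Proposition \ref{prop:dim} with
$b=2g-1$ and all $n_j=0$. As $(C,P)$ varies, the loci in question form
finitely many proper families. The statement for a general curve thus follows
from semicontinuity of fiber dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:special}]
Choose a point $P\in C$. Let $\sH_D$ be the space of pairs $(E,\ell)$, where
$\ell$ is a line in $E|_P$ and $E$ is stable, with determinant $\omega_C(-D)$
if $a$ is odd and $\omega_C(P-D)$ if $a$ is even. Let $\Sigma_D\subseteq\sH_D$
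be the closed subset defined by $h^0(E)\geq k$ if $a$ is odd, and by
$h^0(E\langle\ell\rangle)\geq k$ if $a$ is even. In both cases, every point of
$B^k(C,D)$ gives rise to a curve in $\Sigma_D$, and these curves are disjoint.
It is therefore enough to show that
$$\dim\Sigma_D\leq3g-2-\tfrac34\kappa(a,k)$$
whenever $\Sigma_D$ is nonempty.

The $\Sigma_D$ form a proper family over the irreducible space of triples
$(C,P,D)$. So we may check this bound for a single triple, and we take $(C,P)$
general and $D=aP$. Twisting by a multiple of $P$ identifies $\sH_D$ with
$\sH$, and $\Sigma_D$ with the locus where $h^0(E_a)\geq k$. Each $E_{j+1}$ has
colength one in $E_j$. On this locus we thus have $h^0(E_j)\geq k$ for
$j\leq a$, and $h^0(E_j)\geq k-(j-a)$ for $j\geq a$. Hence
$$\sum_{j\geq0}h^0(E_j)\geq(a+1)k+\binom k2=\kappa(a,k),$$
and Theorem \ref{thm:pointed} gives the required bound.
\end{proof}

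\appendix
\section{Pencils of matrices over a valued field}\label{sec:pencils}

This appendix proves the estimate on costs which was used for bundles of even
degree on the Tate curve. It involves only linear algebra. We keep Situation
\ref{sit:data}, and the field $K$ of Situation \ref{sit:tate}, with the
conventions $\deg0=-\infty$ and $\deg\infty=+\infty$. A bar denotes the
reduction map $\PP^1(K)\to\PP^1(\Bbbk)$.

\begin{prop}\label{prop:pencil}
Let $J$ be $J_0$ or $J_1$, and for $j\in J$ let $z_j\in K$ have degree $j$.
Let $V$ be a two-dimensional vector space over $K$, and let
$T(z)=T_0+zT_1:V\to K^2$ be a pencil whose determinant is a nonzero multiple
of $(z-\alpha)(z-\beta)$. Put $A=\deg\alpha$ and $B=\deg\beta$. Suppose that
$A\leq B$, and that $[A,B]$ contains at most two elements of $J$. Let
$\ell=(\ell_j)_{j\in J}$ be a sequence of lines in $V$, and put
$Z=\{j:T(z_j)\ell_j=0\}$.

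Then there is a sequence $\bar\ell'$ in $\PP^1(\Bbbk)$, with
$\bar\ell'_j=\overline{T(z_j)\ell_j}$ for $j\notin Z$, and with
$\bar\ell'_0=\overline{\im T(z_0)}$ if $0\in Z$ and $T(z_0)\neq0$, such that
$$\Delta:=c(\bar\ell')+p(Z)-c(\ell)$$
satisfies the following.
\begin{enumerate}
\item[(i)] We have $\Delta\leq3$.
\item[(ii)] If $J=J_1$, and $J$ has no element below $A$ or has no element
above $B$, then $\Delta\leq\frac32$.
\item[(iii)] If $A\geq0$ and $A+B+2<3b$, then $\Delta\leq\frac94$.
\end{enumerate}
\end{prop}

The idea is that after reduction, $T(z_j)$ is independent of $j$ on each side
of a certain interval of levels. Either this interval is short, or inside it
$T(z_j)$ sends almost every line to one and the same point.

\begin{proof}
Choose $\lambda$ realizing $c(\ell)$. In each case below, we will construct a
sequence $\mu$ in $\PP^1(\Bbbk)$ and a set $S\subseteq J$ such that for
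$j\notin S$, the space $T(z_j)\lambda_j$ is a line with reduction $\mu_j$. We
then put $\bar\ell'_j=\mu_j$ at those levels where $\bar\ell'_j$ has not been
prescribed.

Suppose that $j\in Z$ or $\bar\ell'_j\neq\mu_j$. Then $j\in S$ or
$\ell_j\neq\lambda_j$. Moreover, $j\in Z$ and $\bar\ell'_j\neq\mu_j$ can hold
together only for $j=0$. Comparing $\bar\ell'$ with $\mu$, we obtain
\begin{equation}\label{eq:delta}
\Delta\leq\var(\mu)-\var(\lambda)+p(S)+\theta,
\end{equation}
where $\theta=p_0$ if $0\in Z$ and $\bar\ell'_0\neq\mu_0$, and $\theta=0$
otherwise. Note that $\theta\neq0$ requires $J=J_0$ and
$z_0\in\{\alpha,\beta\}$, and hence $A\leq0\leq B$. Note also that all levels
in $J_1$ have price $\frac34$. Thus (i), (ii) and (iii) all hold whenever
$\Delta$ is bounded by the sum of two prices of levels in $J$.

Write $T(z)=T_1(z-\Phi)$, where $\Phi$ has eigenvalues $\alpha$ and $\beta$.
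If $\Phi$ is scalar, take $\mu_j=\overline{T_1\lambda_j}$ and
$S=\{j:z_j=\alpha\}$. Then $\Delta$ is at most one price, and we are done.

Assume from now on that $\Phi$ is not scalar. Choose $f_1\in V$ such that the
reduction of the line spanned by $T_1f_1$ differs from the reductions of the
images of the eigenlines of $\Phi$. Then $f_2=(\Phi-\beta)f_1$ is an
eigenvector with eigenvalue $\alpha$. After scaling $f_1$ and making an
integral change of basis of $K^2$, we have $T_1f_1=(\gamma,0)$ and
$T_1f_2=(0,1)$, for some $\gamma\in K^*$. Let $s\in\PP^1(K)$ denote the line
spanned by $(s-\alpha)f_1+f_2$. We have
$$(z-\Phi)\bigl((s-\alpha)f_1+f_2\bigr)=(s-\alpha)(z-\beta)f_1+(z-s)f_2.$$
Thus $T(z)$ kills the line $s$ only if $z=s\in\{\alpha,\beta\}$. Otherwise it
sends $s$ to
$$y=\gamma\,\frac{(s-\alpha)(z-\beta)}{z-s}.$$
The images of $T(\beta)$ and $T(\alpha)$ are the points $0$ and
$\gamma(\beta-\alpha)$. These are the images of the eigenlines under $T_1$, so
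by the choice of $f_1$ we have
\begin{equation}\label{eq:gamma}
\deg\gamma+\deg(\beta-\alpha)\leq0.
\end{equation}

Put $r_2=-\deg\gamma$ and $r_1=A+B-r_2$. We will use the identities
\begin{align}
\frac1y&=\frac{z-\alpha}{z-\beta}\cdot\frac1{\gamma(s-\alpha)}
-\frac1{\gamma(z-\beta)},\label{eq:outer}\\
\frac1y&=\frac{\beta(z-\alpha)}{\alpha(z-\beta)}\cdot
\frac{s}{\gamma\beta(s-\alpha)}-\frac{z}{\gamma\alpha(z-\beta)},
\label{eq:inner}
\end{align}
the second of them only when $\alpha\neq0$. Define
$$\vp_1(s)=\overline{\gamma\beta(s-\alpha)/s},\qquad
\vp_2(s)=\overline{\gamma(s-\alpha)}.$$
Suppose that $r_2\geq B$, so that $r_1\leq A$, and let $z=z_j$. If $j>r_2$,
then in \eqref{eq:outer} the first factor reduces to $1$ and the last term
reduces to $0$. If $j<r_1$, the same is true in \eqref{eq:inner}. So for all
$s$,
\begin{equation}\label{eq:plateau}
\bar y=\vp_1(s)\quad\text{if }j<r_1,\qquad\qquad
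\bar y=\vp_2(s)\quad\text{if }j>r_2.
\end{equation}
We write $p^*$ for the largest price of a level $j\in J$ with $j\leq r_2+2$,
or $0$ if there is no such level.

\smallskip
\emph{Case 1: $r_2<B$.} By \eqref{eq:gamma}, we have $\deg(\beta-\alpha)<B$,
and so $A=B$. For $j\neq B$ we have $\deg(z_j-\beta)\geq B$, and
\eqref{eq:outer} again gives $\bar y=\vp_2(s)$. Take $\mu_j=\vp_2(\lambda_j)$
and $S=J\cap\{B\}$. By \eqref{eq:delta}, $\Delta$ is at most two prices.

\smallskip
\emph{Case 2: $r_2=B$.} Then $r_1=A$. Take $S=J\cap[A,B]$, so that
$p(S)\leq2p^*$. If $J$ has no element below $A$, take
$\mu_j=\vp_2(\lambda_j)$ for all $j$. If it has elements below $A$ but none
above $B$, take $\mu_j=\vp_1(\lambda_j)$ for all $j$. In both cases
$\Delta\leq2p^*+\theta$, which proves (ii).

If $J$ has elements on both sides, take $\mu_j=\vp_1(\lambda_j)$ for $j<A$,
and $\mu_j=\vp_2(\lambda_j)$ for $j\geq A$. This adds at most one jump, of
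price at most $p^*$, and $\theta=0$ because $A>0$.

Thus $\Delta\leq3p^*$ throughout Case 2, which proves (i). Under the
hypothesis of (iii) we have $r_2+2<3b$, so $p^*\leq\frac34$, as required.

\smallskip
\emph{Case 3: $r_2>B$.} Let $\pi(s)$ be the point of $[r_1,r_2]$ nearest to
$\deg s$. We claim that if $z=z_j$ with $r_1\leq j\leq r_2$, and
$\pi(s)\neq j$, then $\deg y<0$.

Suppose first that $\pi(s)>j$, so that $\deg s>j$ and $j<r_2$. If
$\deg s\geq A$, then $\deg y\leq\max(j,B)-r_2<0$. If $\deg s<A$, then
$\deg y=r_1-\deg s<0$.

Suppose next that $\pi(s)<j$, so that $\deg s<j$ and $j>r_1$. If $j\geq B$,
then $\deg y\leq\max(\deg s,A)-r_2<0$. If $j<B$, then
$$\deg y\leq\max\bigl((B-r_2)+(\deg s-j),\ r_1-j\bigr)<0.$$
This proves the claim.

By the claim and \eqref{eq:plateau}, we may take
$$\mu_j=\begin{cases}\vp_1(\lambda_j)& j<r_1,\\ 0& r_1\leq j\leq r_2,\\
\vp_2(\lambda_j)& j>r_2,\end{cases}
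\qquad S=\{j\in J\cap[r_1,r_2]:\pi(\lambda_j)=j\}.$$
We have $\theta=0$, because $[A,B]\subseteq[r_1,r_2]$ and the images of
$T(\alpha)$ and $T(\beta)$ both reduce to $0$.

The lines $\lambda_j$ with $j\in S$ are distinct. By Lemma \ref{lem:count}(a),
$p(S)$ is therefore at most $p^*$ plus the total price of the jumps of
$\lambda$ between two levels of $[r_1,r_2]$. The sequence $\mu$ has no jump
between two such levels. Between two levels below $r_1$, or two levels above
$r_2$, it jumps only where $\lambda$ does. There remain at most two jumps of
$\mu$, each of price at most $p^*$. There remains at most one if $J$ has no
element below $r_1$ or no element above $r_2$. So \eqref{eq:delta} gives
$\Delta\leq3p^*$ in general, and $\Delta\leq2p^*$ in the latter situation.

This proves (i) and (ii). For (iii), if $r_1\leq0$ then $\Delta\leq2$. If
$r_1>0$, then $r_2+2<A+B+2<3b$, so $p^*\leq\frac34$ and $\Delta\leq\frac94$.
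\end{proof}

\end{document}
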